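\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ta}{\theta_{\mathrm a}}
\newcommand{\tr}{\theta_{\mathrm r}}
\newcommand{\Pe}{P_{\mathrm{err}}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Ls}{\mathcal L}
\allowdisplaybreaks

\begin{document}
\title{Exact Limits of Community Detection and Matrix Completion
with Two Similarity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of user and item clusters from a subsampled rating
matrix and two stochastic block model graphs. For the model with atypical
movies of Zhang, Tan and Suh, and for its multi-cluster counterpart, the
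known bounds on the sample complexity do not match. We give a necessary
and sufficient condition for both models. It holds for all edge and sample
probabilities and all relative numbers of users and items. Let $\Lambda$
be the expected number of nodes, up to a constant factor, that would be
misclassified if all other labels were revealed. The minimax error
probability tends to zero if and only if $\Lambda\to0$, in which case a
polynomial-time estimator succeeds. It tends to one if and only if
$\Lambda\to\infty$. The resulting threshold lies strictly between the
earlier bounds in the regime they left open, and it is not a function of
the usual graph qualities alone.
\end{abstract}

\section{Introduction}
A recommender system sees few ratings, but it often also has a social
graph on its users and a similarity graph on its items. Zhang, Tan and
Suh~\cite{zts} asked how many ratings these graphs save when both are
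drawn from stochastic block models (SBMs). In their basic model (Model~1)
they found a sharp threshold.

Their Model~2 allows atypical movies, and gives action and romance movies
different noise levels $\ta$ and $\tr$. Let $n$ and $m$ be the numbers of
users and movies, and let $I_2$ be the quality of the movie graph. When
$\ta\ne\tr$, they placed the sample probability needed to separate the two
genres between
\begin{equation}\label{eq:old}
\frac{(1-I_2)\log m}{2\tau_{\mathrm{ar}}n}
\quad\text{and}\quad
\frac{(2-I_2)\log m}{2\tau_{\mathrm{ar}}n},
\end{equation}
where $\tau_{\mathrm{ar}}=1-\sqrt{\ta\tr}-\sqrt{(1-\ta)(1-\tr)}$. They
posed the closing of this gap as an open problem. A gap of the same kind
remains in the follow-up work~\cite{mc2g}, which treats any fixed number
of clusters and any finite rating alphabet. We call that setting Model~3.

\subsection{Main Contributions}
We close both gaps, and we also decide what happens at the threshold
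itself. Theorem~\ref{thm:main} characterizes the parameter sequences for
which exact recovery is possible, and those for which every estimator
fails with probability tending to one. The graphs may be dense, sparse or
absent. The assumptions $m=\omega(\log n)$ and $n=\omega(\log m)$
of~\cite{zts,mc2g} are not needed. The limit is attained in polynomial
time.

Theorems~\ref{thm:chernoff} and~\ref{thm:msp} make the condition explicit.
They show that neither expression in~\eqref{eq:old} is the truth, and that
two movie graphs of equal quality $I_2$ can save different numbers of
ratings. Proposition~\ref{prop:counter} shows that the characterization is
false for SBMs with arbitrary connectivity matrices.

\subsection{Related Works}
Sample complexity with a social graph was first characterized by Ahn et
al.~\cite{ahn}. Extensions to richer ratings, hierarchies and hypergraphs
appear in~\cite{jo,elmahdy,ma}. These works have side information on users
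only. The closest results with two graphs are those of~\cite{zts,mc2g}.

For a single graph, the threshold for two symmetric communities is due
to~\cite{abh,mns}. Abbe and Sandon~\cite{as} showed that asymmetric
communities call for the Chernoff--Hellinger divergence. Thresholds of
this type are known for labelled SBMs~\cite{yp} and for SBMs with node
attributes~\cite{dff,asadi}. They predict the first-order form of our
answer. However, they concern classes of comparable size and leave the
critical window open. Here $n/m$ is unrestricted, the cluster sizes are
known exactly, and the atypical sets have arbitrary sizes. Zhou and
Li~\cite{zl} obtained the misclassification rate up to a constant for a
single SBM with comparable edge probabilities.

Theorem~\ref{thm:main} is modelled on the necessary and sufficient
condition of Mossel, Neeman and Sly~\cite{mns} for the planted bisection.
We borrow their three-stage plan and their observation that borderline
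nodes are few and poorly connected. Their estimates for binomial tails are
replaced by inequalities for truncated likelihood ratios, which need no
symmetry between the two hypotheses. Splitting the data follows
\cite{abh,as,mc2g}. Converses based on swapping two nodes appear in
\cite{abh,zts,hwx}.

\subsection{Outline}
Section~\ref{sec:model} defines the models and Section~\ref{sec:results}
states the results. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:explicit} proves the
remaining statements. Section~\ref{sec:conclusion} lists open questions.
Three lemmas are proved in the appendices.

\section{Problem statement}\label{sec:model}
For distributions $P,P'$ on a finite set and $0<t<1$, let
\[
\rho_t(P,P')=\sum P^{1-t}P'^{\,t},\quad
h^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2 .
\]
A number $x$ in place of a distribution stands for $\mathrm{Bern}(x)$.
We use the convention $0/0=1$.

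\subsection{Models}
Side $1$ consists of $N_1=n$ users and side $2$ of $N_2=m$ items. A node
$v$ on side $i$ has a label $\xi_v\in\K_i$. Each label $a\in\K_i$ belongs
to one of $k_i\ge2$ clusters, denoted by $g(a)$. The parameter space $\Xi$
contains the labelings in which every cluster on side $i$ has $N_i/k_i$
nodes. A user with label $a$ rates an item with label $d$ according to a
distribution $Q_{ad}=Q_{da}$ on a finite alphabet. Its mode is the nominal
rating. The $k_i$ and the $Q_{ad}$ are fixed, and every $Q_{ad}$ has full
support. Positive constants $c,C$ depend only on these data, unless stated
otherwise.

\subsubsection*{Model 2 (Atypical Movies~\cite{zts})}
Here $k_1=k_2=2$, $\K_1=\{\pm1\}$ and
$\K_2=\{\mathrm a,\mathrm r\}\times\{\pm1\}$. The cluster of a movie with
label $(j,\sigma)$ is its genre $j$. Its orientation $\sigma$ names the
user group that nominally likes it. Thus $Q_{a,(j,\sigma)}$ is
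$\mathrm{Bern}(1-\theta_j)$ if $a=\sigma$ and $\mathrm{Bern}(\theta_j)$
otherwise, where $\ta,\tr\in(0,\frac12)$. The atypical movies are those
with label $(\mathrm a,-1)$ or $(\mathrm r,+1)$. Their number is
unconstrained.

\subsubsection*{Model 3 (Multiple Clusters~\cite{mc2g})}
Labels and clusters coincide, and the $Q_{ad}$ are arbitrary. Model~1
of~\cite{zts} is the case $k_1=k_2=2$ in which $Q_{ad}$ is
$\mathrm{Bern}(1-\theta)$ for $a=d$ and $\mathrm{Bern}(\theta)$ otherwise.

\subsection{Observations}
For each pair of distinct nodes we observe an independent variable
$Y_{uv}\sim P_{\xi_u\xi_v}$. These variables form three \emph{layers}: two
graphs and the ratings. For labels $a,d$ on the same side $i$, the law
$P_{ad}$ is $\mathrm{Bern}(\alpha_i)$ if $g(a)=g(d)$ and
$\mathrm{Bern}(\beta_i)$ otherwise. For labels on opposite sides, $P_{ad}$
gives a sample from $Q_{ad}$ with probability $p$ and an erasure
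otherwise. Put $h_i=h(\alpha_i,\beta_i)$.

Limits are taken along any sequence with $\min\{n,m\}\to\infty$. The
numbers $p,\alpha_i,\beta_i\in[0,1]$ may vary arbitrarily along it. When a
node or label on side $i$ is under discussion, we write $N=N_i$,
$N'=N_{3-i}$ and $k'=k_{3-i}$, and we drop the index $i$ from
$k,\alpha,\beta,h$ and $I$.

\subsection{Objective}
As in~\cite{zts}, the estimator knows the model parameters but not $\xi$.
That paper names the clusters by a majority convention. We work modulo
renaming instead.

\begin{definition}[Exact recovery]
An estimator $\phi$ succeeds if it outputs $\xi$ up to permutations of
$\K_1$ and $\K_2$. Its largest failure probability over $\xi\in\Xi$ is
$\Pe(\phi)$. We write $\Pe^*=\inf_\phi\Pe(\phi)$.
\end{definition}

A \emph{symmetry} is a renaming $\pi$ that maps clusters to clusters and
satisfies $P_{\pi a,\pi d}=P_{ad}$ for all $a,d$. No estimator can
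distinguish $\xi$ from $\pi\xi$. If $p>0$, the two have the same nominal
rating matrix.

\section{Main results}\label{sec:results}
Let $\mathsf P_a=\bigotimes_uP_{a\xi_u}$, with $u$ ranging over all nodes.
This is the law of the observations of one additional node with label $a$.
For distinct labels $a,b$ on the same side, define
\begin{align*}
A_{ab}&=\sum_y\min\{\mathsf P_a(y),\mathsf P_b(y)\},\qquad
\Lambda=\max_{a\ne b}NA_{ab},\\
F_{ab}(t)&=-\log\rho_t(\mathsf P_a,\mathsf P_b),\qquad
F_{ab}=\sup_{0<t<1}F_{ab}(t).
\end{align*}
The maximum runs over pairs on both sides. Thus $A_{ab}$ is twice the
Bayes error of testing $a$ against $b$ when all other labels are known,
and $F_{ab}$ is the Chernoff information of that test. Explicitly,
\begin{align}
F_{ab}(t)={}&-\ind\{g(a)\ne g(b)\}\frac Nk
 \log\big[\rho_t(\alpha,\beta)\rho_t(\beta,\alpha)\big]\notag\\
&-\sum_{u}\log\big[1-p+p\rho_t(Q_{a\xi_u},Q_{b\xi_u})\big],
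\label{eq:F}
\end{align}
where $u$ runs over the other side. None of these quantities depends on
$\xi\in\Xi$. In Model~2 this is because reversing the orientation of a
movie merely flips a user's rating of it under both hypotheses.

\subsection{A Necessary and Sufficient Condition}
\begin{theorem}\label{thm:main}
In Models 2 and 3 (and hence in Model 1), the following hold.

(a) $\Pe^*\to0$ if and only if $\Lambda\to0$.

(b) $\Pe^*\to1$ if and only if $\Lambda\to\infty$.

(c) If $\Lambda$ is bounded, a randomized polynomial-time estimator $\phi$
satisfies $\Pe(\phi)\le1-e^{-C\Lambda}+o(1)$. If also $nmp\to\infty$,
which is automatic in Model 2, the same bound holds for recovering $\xi$
up to a symmetry, and hence for completing the nominal matrix.
\end{theorem}

\begin{theorem}\label{thm:chernoff}
(a) Fix $\epsilon>0$. If $F_{ab}\ge(1+\epsilon)\log N$ for all pairs, then
$\Pe^*\to0$. If $F_{ab}\le(1-\epsilon)\log N$ for some pair, then
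$\Pe^*\to1$.

(b) Suppose that $\alpha_i/\beta_i$ and $(1-\alpha_i)/(1-\beta_i)$ are
bounded away from $0$ and $\infty$ for $i=1,2$. Then $\Pe^*\to0$ if and
only if
\[
\min_{a\ne b}\Big(F_{ab}-\log N+\tfrac12\log\log N\Big)\to+\infty,
\]
and $\Pe^*\to1$ if and only if this minimum tends to $-\infty$.
\end{theorem}

Part (b) is finer than~\cite[Theorem 1]{zts} already in Model~1. With
$n=m$ and no graphs, recovery is possible exactly when
$np(\sqrt{1-\theta}-\sqrt\theta)^2-\log n+\frac12\log\log n\to\infty$.

\subsection{The Minimum Sample Probability}
The graph qualities of~\cite{zts} are the values $I_i=I_i(\frac12)$ of
\[
I_i(t)=\frac{N_i}{\log N_i}
(\alpha_i^t-\beta_i^t)(\alpha_i^{1-t}-\beta_i^{1-t}).
\]
For Model~2 with $\ta\ne\tr$, let
$\nu_j=1-2\sqrt{\theta_j(1-\theta_j)}$ and $\tau(t)=1-\rho_t(\ta,\tr)$, so
that $\tau(\frac12)=\tau_{\mathrm{ar}}$. Put
\begin{align}
p^*(\lambda)=\max\bigg\{&
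\frac{(2\lambda-I_1)\log n}{(\nu_{\mathrm a}+\nu_{\mathrm r})m},\
\frac{\lambda\log m}{\min\{\nu_{\mathrm a},\nu_{\mathrm r}\}n},\notag\\
&\inf_{0<t<1}\frac{(2\lambda-I_2(t))\log m}{2\tau(t)n}\bigg\}.
\label{eq:p2}
\end{align}
For Model~3, let $\tau_{ab}(t)=\frac1{k'}\sum_d(1-\rho_t(Q_{ad},Q_{bd}))$.
When none of these functions vanishes, put
\begin{equation}\label{eq:p3}
p^*(\lambda)=\max_{a\ne b}\ \inf_{0<t<1}
\frac{(\lambda-I(t)/k)\log N}{\tau_{ab}(t)N'} .
\end{equation}

\begin{theorem}\label{thm:msp}
In either of these two cases, suppose that $\alpha_i,\beta_i\to0$,
$m=\omega(\log n)$ and $n=\omega(\log m)$. Fix $\epsilon>0$. If
$p\ge p^*(1+\epsilon)$, then exact recovery is possible in polynomial
time. If $p\le p^*(1-\epsilon)$, then $\Pe^*\to1$.
\end{theorem}

We make three remarks on~\eqref{eq:p2}. The first two are verified in
Section~\ref{sec:compare}.
\begin{enumerate}
\item The first two terms are those of~\cite{zts}. For $\lambda=1$ and any
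fixed $I_2<2$, the third lies strictly between the two expressions
in~\eqref{eq:old}.
\item We have $4t(1-t)I_2\le I_2(t)\le I_2$. The left bound is approached
as $\beta_2/\alpha_2\to1$, and the right one is attained at $\beta_2=0$.
For $0<I_2<2$ these two cases give different third terms.
\item Taking $t=\frac12$ gives the upper bound in~\eqref{eq:old}. A union
bound over swaps of two movies leads to this value, because a swap has
exponent $F_{ab}(t)+F_{ab}(1-t)$. It therefore misses the asymmetry
between the genres.
\end{enumerate}

\begin{example}\em
Let $n=m$, $I_1=0$ and $(\ta,\tr)=(0.1,0.001)$. The table lists the
threshold for $np/\log n$, rounded, next to the bounds of~\cite{zts}.
\begin{center}
\begin{tabular}{lccc}
\toprule
Movie graph & Lower & Theorem~\ref{thm:msp} & Upper\\
\midrule
$I_2=0$ & 12.0 & 21.5 & 23.9\\
$I_2=1$, $\beta_2=0$ & 2.5 & 10.7 & 12.0\\
$I_2=1$, $\beta_2/\alpha_2\to1$ & 2.5 & 11.3 & 12.0\\
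\bottomrule
\end{tabular}
\end{center}
\end{example}

The number $\Lambda$ also makes sense when the graphs have general
connectivity matrices. Theorem~\ref{thm:main} does not extend that far.

\begin{proposition}\label{prop:counter}
If the social graph in Model 3 may be an arbitrary SBM on four equal
clusters, there is a sequence with $\Lambda\to0$ and $\Pe^*\to1$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We begin with two lemmas used in both directions. A pair $(a,b)$ of
distinct labels on one side is \emph{sensitive} to the graph of that side
if $g(a)\ne g(b)$. It is sensitive to the ratings if $Q_{ad}\ne Q_{bd}$
for some $d$. In that case $Q_{a\xi_u}\ne Q_{b\xi_u}$ for at least $cN'$
nodes $u$, in both models. Let $H_{ab}$ be the sum of $Nh^2$, if the pair
is sensitive to the graph, and $N'p$, if it is sensitive to the ratings.
The pair is \emph{critical} if $F_{ab}\le2\log N$.

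\begin{lemma}\label{lem:test}
There is a constant $t_0\in(0,\frac12]$ such that the following hold for
every pair and all large $N$.

(i) $F_{ab}(t)$ has a maximizer $t_{ab}\in[t_0,1-t_0]$.

(ii) Obtain $F^\flat_{ab}$ from $F_{ab}(t_{ab})$ by replacing $-\log\rho$
with $1-\rho$ in each graph coordinate. Then
$cH_{ab}\le F^\flat_{ab}\le CH_{ab}$ and
$\min\{F_{ab},3\log N\}-1\le F^\flat_{ab}\le F_{ab}$.

(iii) $A_{ab}\le e^{-F_{ab}}$. If the pair is critical, then
$A_{ab}\ge\frac12\exp(-F_{ab}-C\sqrt{F_{ab}})$.

(iv) Under the hypothesis of Theorem~\ref{thm:chernoff}(b), if
$\frac12\log N\le F_{ab}\le2\log N$, then
$A_{ab}=\Theta(e^{-F_{ab}}/\sqrt{\log N})$.
\end{lemma}

Fix the ground truth $\xi$. All estimates below are uniform in $\xi$. Let
\[
\ell^{ab}_d(y)=\log\frac{P_{bd}(y)}{P_{ad}(y)},\qquad
L_v^b=\sum_{u\ne v}\ell^{\xi_vb}_{\xi_u}(Y_{uv}).
\]
Let $R_{uv}\ge1$ and $r_{uv}\le1$ be the largest and smallest values of
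$P'(Y_{uv})/P_{\xi_u\xi_v}(Y_{uv})$ over the laws $P'$ of the layer
containing $Y_{uv}$.

A node $v$ is sensitive to a layer if some \emph{critical} pair
$(\xi_v,b)$ is. Two nodes $u,v$ are \emph{coupled} if both are sensitive
to the layer of $Y_{uv}$. In that case, with $N_*$ the larger of the sizes
of their sides,
\begin{equation}\label{eq:weak}
\E(R_{uv}-r_{uv})\le C\sqrt{(\log N_*)/N_*}.
\end{equation}
To see this, note that the left side is at most $C$ times the largest
$\ell_1$ distance between two laws of the layer, and that critical pairs
have $H_{ab}\le C\log N$. In a graph, that distance is at most $2h$, and
$h^2\le C(\log N)/N$. In the ratings it is at most $2p$. Here both
$mp\le C\log n$ and $np\le C\log m$ hold, so $p\le C(\log N_*)/N_*$.

Call $v$ \emph{tame} if it is not sensitive to its graph, or if
$R_{uv}\le N^{1/4}$ for all $u\neq v$ on its side. Given a set
$\mathcal B_v$ of labels $b$ with $(\xi_v,b)$ critical, define the weight
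\[
w_v=\ind\{v\text{ tame}\}\min\Big\{1,\max_{b\in\mathcal B_v}
e^{L_v^b+1}\Big\},
\]
with $w_v=0$ if $\mathcal B_v$ is empty.

\begin{lemma}\label{lem:dec}
The following hold uniformly in the nodes and the sets $\mathcal B_v$.

(i) If $\xi_v=a$ and $(a,b)$ is critical, then
$\E\min\{1,e^{L_v^b}\}=(1+o(1))A_{ab}$. The event that $v$ is not tame
contributes $o(A_{ab})$ to this expectation.

(ii) For fixed $j$ and distinct nodes $v_1,\dots,v_j$,
$\E\prod_iw_{v_i}=(1+o(1))\prod_i\E w_{v_i}$.

(iii) If $u,v$ are coupled, then
$\E[w_uw_v\ind\{R_{uv}>2\}]=o(\E w_u\E w_v)$.
\end{lemma}

We prove part (c) of the theorem, and then the converse. Parts (a) and (b)
follow by applying these two results along subsequences.

\subsection{Proof of Achievability}
Let $\Lambda$ be bounded. If $nmp\not\to\infty$, we erase all ratings at
those indices where $p\max\{n,m\}\le1$. This multiplies $A_{ab}$ by at
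most $(1-p)^{-N'}\le4$. At the other indices $nmp\ge\min\{n,m\}$. We may
therefore assume that either $p=0$ or $nmp\to\infty$.

Lemma~\ref{lem:test}(iii) and (ii) give
\begin{equation}\label{eq:Flow}
F^\flat_{ab}\ge(1-o(1))\log N\quad\text{for every pair}.
\end{equation}
Hence there is a constant $c_0>0$ such that every pair satisfies at least
one of the following.
\begin{itemize}
\item[(G)] It is sensitive to its graph, and $Nh^2\ge c_0\log N$.
\item[(R)] It is sensitive to the ratings, and $N'p\ge c_0\log N$.
\end{itemize}
In Model~2, two labels of the same genre must satisfy (R), so
$nmp\to\infty$.

The estimator has three stages. It uses constants $K$ and $\gamma$ that
are chosen below.

\emph{Stage 1 (Initial estimate).}
Put each pair of nodes into a set $\Pi$ independently with probability
$\gamma$. Let $\G$ be the $\sigma$-field generated by $\Pi$ and the
observations on $\Pi$. Compute the labeling $\tilde\xi$ of the next lemma.

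\begin{lemma}\label{lem:init}
Fix $\gamma\in(0,1)$. There is a $\G$-measurable labeling $\tilde\xi$,
computable in polynomial time, with the following property. With
probability $1-o(1)$, for some symmetry $\pi$, the labelings
$\pi\tilde\xi$ and $\xi$ differ at $o(N_i)$ nodes of side $i$, for
$i=1,2$.
\end{lemma}

\emph{Stage 2 (Lists).}
Let $\psi(x)=\max\{-K,\min\{K,x\}\}$, and compute
\begin{align*}
S_v(a,b)&=\sum_{u\ne v:\ \{u,v\}\notin\Pi}
 \psi\big(\ell^{ab}_{\tilde\xi_u}(Y_{uv})\big),\\
\Ls_v&=\{a:\ S_v(a,b)\le\tfrac1{10}\log N\text{ for all }b\ne a\}.
\end{align*}

\emph{Stage 3 (Decisions).}
Choose any $\xi'_u\in\Ls_u$ for every $u$, and let
$T_v(a,b)=\sum_{u\ne v}\ell^{ab}_{\xi'_u}(Y_{uv})$. Give $v$ the label
$a\in\Ls_v$ for which $T_v(a,b)<0$ for all other $b\in\Ls_v$. Since $T_v$
is antisymmetric, there is at most one such label. If a step is undefined,
the output is arbitrary.

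\smallskip
\noindent\emph{Error Analysis:}
Stages 2 and 3 commute with symmetries, and $\pi$ can be chosen
$\G$-measurably. So we may take $\pi$ to be the identity. For a small
constant $\delta$, let $\mathcal E\in\G$ be the event that
\begin{itemize}
\item $\tilde\xi$ has at most $\delta N_i$ errors on each side $i$, and
\item each node lies in at most $\delta N$ pairs of $\Pi$ within its side,
and in at most $\delta\max\{N',\log N\}$ pairs of $\Pi$ across sides.
\end{itemize}
Take $\gamma=\delta e^{-1-2/\delta}$. Lemma~\ref{lem:init} and the bound
$\PP(\mathrm{Bin}(M,\gamma)\ge x)\le(eM\gamma/x)^x$ give
$\PP(\mathcal E)\to1$.

\subsubsection{The lists}
Let $\kappa=t_0/100$, $\xi_v=a$ and $t=t_{ab}$. We claim that $K$ and
$\delta$ can be chosen so that, on $\mathcal E$,
\begin{equation}\label{eq:mgf}
\E[e^{tS_v(a,b)}\mid\G]\le
\exp\{-(1-\kappa)F^\flat_{ab}+\kappa\log N\}.
\end{equation}
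Given $\G$, the summands of $S_v(a,b)$ are independent. They vanish in any
layer to which $(a,b)$ is not sensitive. Take $K\ge2$ larger than all
log-likelihood ratios of ratings. A rating coordinate with
$\tilde\xi_u=\xi_u$ then contributes exactly its factor $\rho_t$, which
lies in $[e^{-Cp},1]$. Any other rating coordinate contributes at most
$e^{Cp}$.

Now let $P,P'$ be the two laws of the graph, in either order, and let
$\ell=\log(P'/P)$. Where $\ell<-2$ we have $P\le C(\sqrt P-\sqrt{P'})^2$.
Therefore
\[
\E_Pe^{t\psi(\ell)}\le\rho_t(P,P')+Ce^{-t_0K}h^2 .
\]
This covers the correctly labeled graph coordinates. For the others the
true law may be $P'$. We have
$|e^{t\psi(\ell)}-1|\le C_K|P'-P|/(P'+P)$, where $C_K$ depends on $K$, and
$\sum(P'-P)^2/(P'+P)\le2h^2$. Hence
\[
\E_{P'}e^{t\psi(\ell)}
=\E_Pe^{t\psi(\ell)}+\sum(P'-P)(e^{t\psi(\ell)}-1)\le1+C_Kh^2 .
\]
Compared with $\mathsf P_a$, at most $3\delta N$ graph coordinates and
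$2\delta N'+\delta\log N$ rating coordinates are missing or mislabeled.
Also $1-\rho_t(P,P')\le h^2$, by~\eqref{eq:young} in
Appendix~\ref{app:test}. So the logarithm of the left side
of~\eqref{eq:mgf} is at most
\[
-F^\flat_{ab}+(Ce^{-t_0K}+C_K\delta)H_{ab}+C\delta\log N .
\]
Since $H_{ab}\le CF^\flat_{ab}$, choosing $K$ large and then $\delta$
small proves~\eqref{eq:mgf}.

By~\eqref{eq:Flow}, the right side of~\eqref{eq:mgf} is at most
$N^{-1+3\kappa}$. By Lemma~\ref{lem:test}(ii), it is at most
$N^{-2+4\kappa}$ if the pair is not critical. If $b\in\Ls_v$, then
$S_v(a,b)\ge-\frac1{10}\log N$. Markov's inequality thus gives, on
$\mathcal E$,
\begin{align*}
\PP(\xi_v\notin\Ls_v\mid\G)&\le CN^{-t_0/10-1+3\kappa}=o(1/N),\\
\PP(b\in\Ls_v\mid\G)&\le N^{1/10-2+4\kappa}=o(1/N),
\end{align*}
the second bound being for noncritical $(\xi_v,b)$. Hence, with
probability $1-o(1)$,
\begin{equation}\label{eq:lists}
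\begin{gathered}
\text{for all $v$, we have }\xi_v\in\Ls_v,\text{ and}\\
(\xi_v,b)\text{ is critical for every other }b\in\Ls_v .
\end{gathered}
\end{equation}

\subsubsection{Interactions between ambiguous nodes}
Call $v$ \emph{ambiguous} if $\Ls_v$ contains a wrong label. Let $B_v^u$
be the event that, for some $b\ne\xi_v$, the sum $S_v(\xi_v,b)$ without
its $u$-term is at least $-\frac1{10}\log N-K$. An ambiguous node $v$
satisfies $B_v^u$ for every $u$. Also, $B_v^u$ forces
$S_v(\xi_v,b)\ge-\frac1{10}\log N-2K$ for some $b$. So on $\mathcal E$,
for large $N$,
\[
\PP(B_v^u\mid\G)\le Ce^{2K}N^{1/10-1+3\kappa}\le N^{-7/8}.
\]
Given $\G$, the events $B_v^u$, $B_u^v$ and the variable $Y_{uv}$ are
independent. Let $Z$ be the sum of $R_{uv}-r_{uv}$ over all coupled pairs
of ambiguous nodes. By~\eqref{eq:weak}, the pairs between sides $i$ and
$j$ contribute at most
\[
C(N_iN_j)^{1/8}\sqrt{(\log N_*)/N_*}=o(1)
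\]
to $\E[Z\ind_{\mathcal E}]$. Hence $Z\le\frac1{10}$ with probability
$1-o(1)$.

Assume this and~\eqref{eq:lists}, and let $b\in\Ls_v\setminus\{\xi_v\}$.
The $u$-terms of $T_v(\xi_v,b)$ and $L_v^b$ agree unless $\xi'_u\ne\xi_u$
and both $(\xi_u,\xi'_u)$ and $(\xi_v,b)$ are sensitive to the layer of
$Y_{uv}$. In that case $u$ and $v$ are coupled and ambiguous. Each of the
two terms then has absolute value at most
$\log(R_{uv}/r_{uv})\le2(R_{uv}-r_{uv})$. It follows that
\[
T_v(\xi_v,b)\le L_v^b+4Z\le L_v^b+\tfrac25 .
\]
So, up to an event of probability $o(1)$, the estimator succeeds on
\[
\mathcal D=\{L_v^b<-1\text{ whenever }(\xi_v,b)\text{ is critical}\}.
\]

\subsubsection{The probability of $\mathcal D$}
Let $\mathcal B_v$ contain all $b$ with $(\xi_v,b)$ critical. By
Lemma~\ref{lem:dec}(i), $\E w_v\le C\Lambda/N$, so
$\lambda:=\sum_v\E w_v\le C\Lambda$. The same lemma shows that, with
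probability $1-o(1)$, every node violating $\mathcal D$ is tame. Such a
node has weight $1$. Hence
\[
\PP(\mathcal D)\ge\E\prod_v(1-w_v)-o(1).
\]
Let $\mathsf e_j$ be the $j$th elementary symmetric polynomial. For odd
$J$, the Bonferroni inequality gives
$\prod_v(1-w_v)\ge\sum_{j\le J}(-1)^j\mathsf e_j(w)$. Since $\lambda$ is
bounded and $\max_v\E w_v\to0$, Lemma~\ref{lem:dec}(ii) gives
$\E\mathsf e_j(w)=\lambda^j/j!+o(1)$ for each fixed $j$. Letting
$J\to\infty$ yields $\PP(\mathcal D)\ge e^{-\lambda}-o(1)$. This proves
part (c).\hfill$\square$

\subsection{Proof of Converse}
Suppose that $\Lambda$ is bounded away from zero, and let $(a,b)$ attain
it. This pair is critical by Lemma~\ref{lem:test}(iii). Put
$s=\lfloor N/(4k)\rfloor$. In both models, some labeling in $\Xi$ has at
least $2s$ nodes with each of the labels $a$ and $b$. Let $\mathcal S$
consist of $s$ nodes of each kind. Draw $\xi$ uniformly from the labelings
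obtained by permuting the labels inside $\mathcal S$.

These labelings lie in $\Xi$. No two differ by a renaming, because $a$ and
$b$ also occur outside $\mathcal S$. Let $\mu$ be the posterior. The
average success probability of any estimator is at most
\begin{equation}\label{eq:post}
\E\max_{\xi'}\mu(\xi')\le\Big(\E\sum_{\xi'}\mu(\xi')^2\Big)^{1/2}
=\big(\E\mu(\xi)\big)^{1/2}.
\end{equation}

Fix $\xi$. Below, $u$ and $v$ range over the nodes of $\mathcal S$ with
labels $a$ and $b$ respectively. Take $\mathcal B_u=\{b\}$ and
$\mathcal B_v=\{a\}$. Swapping the labels of $u$ and $v$ does not change
the law of $Y_{uv}$. So the log-likelihood ratio of the swap is
$L_u^b+L_v^a$ with the two terms involving $Y_{uv}$ removed.

If $g(a)=g(b)$, these terms are zero, and we set $\chi_{uv}=1$. Otherwise
$u$ and $v$ are coupled, each term is at most $\log R_{uv}$, and we set
$\chi_{uv}=\ind\{R_{uv}\le2\}$. In both cases the likelihood ratio of the
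swap is at least $w_uw_v\chi_{uv}/(4e^2)$. Therefore
\begin{equation}\label{eq:W}
\mu(\xi)\le\frac1{1+W/(4e^2)},\qquad W=\sum_{u,v}w_uw_v\chi_{uv}.
\end{equation}
Let $x=\sum_u\E w_u$ and $y=\sum_v\E w_v$. By Lemma~\ref{lem:dec}(i), both
are at least $(1-o(1))sA_{ab}\ge c\Lambda$. Parts (ii) and (iii) of the
lemma, together with $w^2\le w$, give
\[
\E W=(1+o(1))xy,\quad \E W^2\le(1+o(1))(x^2+x)(y^2+y).
\]
By the Paley--Zygmund inequality, $W\ge\frac12\E W$ with probability
bounded away from zero. Then~\eqref{eq:post} and~\eqref{eq:W} show that
$\Pe^*$ is bounded away from zero. If $\Lambda\to\infty$, Chebyshev's
inequality gives $W\to\infty$ in probability, so $\Pe^*\to1$.
\hfill$\square$

\section{Proofs of the explicit results}\label{sec:explicit}
\subsection{Proof of Theorem~\ref{thm:chernoff}}
By Lemma~\ref{lem:test}(iii), $NA_{ab}\to0$ when
$F_{ab}\ge(1+\epsilon)\log N$, and $NA_{ab}\to\infty$ when
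$F_{ab}\le(1-\epsilon)\log N$. With Theorem~\ref{thm:main} this proves
(a). It also handles the pairs with
$F_{ab}\notin[\frac12\log N,2\log N]$ in (b). For the other pairs,
Lemma~\ref{lem:test}(iv) gives
$-\log(NA_{ab})=F_{ab}-\log N+\frac12\log\log N+O(1)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:msp}}
Define
\begin{align*}
\bar F_{ab}(t)={}&\ind\{g(a)\ne g(b)\}\frac{I(t)}k\log N\\
&+p\sum_u\big(1-\rho_t(Q_{a\xi_u},Q_{b\xi_u})\big).
\end{align*}
The quantity $2-\rho_t(\alpha,\beta)-\rho_t(\beta,\alpha)$ is the sum of
$(\alpha^t-\beta^t)(\alpha^{1-t}-\beta^{1-t})$ and the same product for
$1-\alpha$ and $1-\beta$. The second product is nonnegative and
$O((\alpha-\beta)^2)=o((\sqrt\alpha-\sqrt\beta)^2)$. By concavity, the
first is at least $2t_0(\sqrt\alpha-\sqrt\beta)^2$ on $[t_0,1-t_0]$.
So~\eqref{eq:F} gives $F_{ab}\ge\sup_t\bar F_{ab}(t)$. If $p\to0$, it also
gives $F_{ab}\le(1+o(1))\sup_t\bar F_{ab}(t)$.

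Evaluating at $t=\frac12$ shows that $p\le p^*(1-\epsilon)$ forces
$p\to0$. By Theorems~\ref{thm:main}(c) and~\ref{thm:chernoff}(a), it
remains to solve $\sup_t\bar F_{ab}(t)\ge\lambda\log N$ for $p$. In
Model~3 this gives~\eqref{eq:p3}.

In Model~2, consider the user pair and the pairs within a genre. For
these, $\bar F_{ab}$ is concave and symmetric about $\frac12$, and they
give the first two terms of~\eqref{eq:p2}. The pairs with different genres
and equal orientation give the third term. The remaining pairs impose
nothing more, since $\rho_t(\ta,1-\tr)\le\rho_t(\ta,\tr)$ by the
rearrangement inequality.\hfill$\square$

\subsection{Comparison with the Earlier Bounds}\label{sec:compare}
With $x=\frac12\log(\alpha_2/\beta_2)$, we have
\[
I_2(t)=I_2\,\frac{\cosh x-\cosh((1-2t)x)}{\cosh x-1}.
\]
This gives $4t(1-t)I_2\le I_2(t)\le I_2$ and the two limiting cases.

By symmetry we may assume $\ta<\tr$. Put $x_1=\frac12\log\frac{\tr}{\ta}$
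and $x_2=\frac12\log\frac{1-\ta}{1-\tr}$. Then $x_1>x_2>0$, because
$\tr(1-\tr)>\ta(1-\ta)$. Hence
\[
\tau'(\tfrac12)=(\tr-\ta)\Big(\frac{x_2}{\sinh x_2}
-\frac{x_1}{\sinh x_1}\Big)>0 .
\]
Concavity gives $\max\tau<2\tau_{\mathrm{ar}}$. For fixed $I_2\in[0,2)$ we
obtain
\begin{align*}
\frac{1-I_2}{2\tau_{\mathrm{ar}}}
&<\frac{2-I_2}{2\max\tau}
\le\inf_t\frac{2-I_2(t)}{2\tau(t)}\\
&\le\min_t\frac{2-4t(1-t)I_2}{2\tau(t)}
<\frac{2-I_2}{2\tau_{\mathrm{ar}}}.
\end{align*}
The last inequality holds because the function being minimized has nonzero
derivative at $\frac12$. If $I_2>0$, the second and fourth expressions
differ. Indeed, the numerator of the fourth is smallest only at
$t=\frac12$, where $\tau$ is not maximal.

\subsection{Proof of Proposition~\ref{prop:counter}}
Let $p=0$, $\alpha_2=1$ and $\beta_2=0$. Take four user clusters of size
$s$, and let $q=(\log s+\frac12\log\log s)/s$. Use the connectivity matrix
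\[
\begin{pmatrix}1&1&0&q\\1&1&q&q\\0&q&0&0\\q&q&0&0\end{pmatrix}.
\]
Then $A_{12}=A_{34}=(1-q)^s$. All other user pairs have $A_{ab}\le q^s$,
and item pairs have $A_{ab}=0$. So $\Lambda\sim4/\sqrt{\log s}\to0$.

Let $X$ be the set of nodes in cluster $2$ with exactly one neighbor in
cluster $3$. Let $X'$ be the set of nodes in cluster $4$ with exactly one
neighbor in cluster $1$. Their sizes are binomial with mean
$s^2q(1-q)^{s-1}\sim\sqrt{\log s}$. The edges between clusters $2$ and $4$
are independent of these sets. So with probability $1-o(1)$ no edge joins
$X$ to $X'$.

Take $v\in X$ with neighbor $u$ in cluster $3$, and $u'\in X'$ with
neighbor $v'$ in cluster $1$. Swap the labels of $v$ and $v'$, and those
of $u$ and $u'$. The new labeling is balanced and has no edge between
clusters $1$ and $3$. It therefore has the same likelihood as $\xi$. Under
the uniform prior on $\Xi$, we get $\mu(\xi)\le1/(|X||X'|)\to0$ in
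probability. There are boundedly many renamings, so~\eqref{eq:post} gives
$\Pe^*\to1$.\hfill$\square$

\section{Conclusion and future directions}\label{sec:conclusion}
In the models of~\cite{zts} and the symmetric setting of~\cite{mc2g},
exact recovery is possible precisely when every node could be classified
given all the other labels. This determines the sample complexity in the
cases those papers left open.

Our estimator uses the model parameters and is not optimized for speed,
whereas the algorithm of~\cite{mc2g} is parameter free and runs in
quasilinear time. It would be useful to reach the limit with both of those
properties. We have also kept the rating distributions fixed, as
in~\cite{zts}. Finally, Proposition~\ref{prop:counter} shows that a
criterion for general connectivity matrices must account for errors
involving adjacent nodes.

\appendices
\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
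We drop the subscript $ab$.

(i) The graph term of~\eqref{eq:F} is concave and symmetric about
$\frac12$. Each nonconstant rating term is concave. Its maximizer is the
minimizer of $\rho_t(Q_{ad},Q_{bd})$, which lies in $(0,1)$ and does not
depend on $p$. Choose $t_0$ so that $[t_0,1-t_0]$ contains these finitely
many points. If $F=\infty$, take $t_{ab}=\frac12$.

(ii) The function $1-\rho_t(P,P')$ is concave and nonnegative, and it
equals $\frac12h^2(P,P')$ at $t=\frac12$. So on $[t_0,1-t_0]$,
\begin{equation}\label{eq:young}
t_0h^2(P,P')\le1-\rho_t(P,P')\le h^2(P,P').
\end{equation}
By~\eqref{eq:young} and full support, each nonzero rating term
in~\eqref{eq:F} lies between $cp$ and $Cp$. This gives
$cH\le F^\flat\le CH$. Clearly $F^\flat\le F$. Suppose that
$F^\flat\le3\log N$ and that the pair is sensitive to the graph. Then
$h^2\le C(\log N)/N$, so $F-F^\flat\le CNh^4=o(1)$.

(iii) The upper bound follows from $\min\{x,y\}\le x^{1-t}y^t$. For the
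lower bound we use the tilting argument of~\cite{sgb}. Let $t=t_{ab}$ and
$L=\log(\mathsf P_b/\mathsf P_a)$. Under the product measure
$\tilde{\mathsf P}=e^F\mathsf P_a^{1-t}\mathsf P_b^t$,
\begin{equation}\label{eq:tilt}
A=e^{-F}\,\tilde\E\min\{e^{-tL},e^{(1-t)L}\},\qquad\tilde\E L=0 .
\end{equation}
The mean vanishes because $t$ is an interior maximizer. For a critical
pair, every coordinate has $\rho_t\ge c$. For $j=2,3$ and all real $x$ we
have $e^{tx}|x|^j\le C(e^{x/2}-1)^2$. So the term $\ell$ of $L$ from a
coordinate with laws $P,P'$ satisfies
\begin{equation}\label{eq:mom}
\tilde\E|\ell|^j\le Ch^2(P,P'),\qquad j=2,3.
\end{equation}
The variance $V$ of $L$ is therefore at most $CH\le CF$. By Chebyshev's
inequality, $|L|\le\sqrt{2V}$ with probability at least $\frac12$. Now
apply~\eqref{eq:tilt}.

(iv) This is the Berry--Esseen argument of~\cite[Theorem 1]{zl}. Constants
may now depend on the assumed bounds. Each $\ell$ is bounded, so the
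tilted law of its coordinate is within a constant factor of $P$. Hence its
tilted variance is at least $c\operatorname{Var}_P(e^\ell)\ge ch^2(P,P')$.
Thus $V=\Theta(\log N)$, and by~\eqref{eq:mom} the third absolute central
moments sum to $O(V)$. The distribution function of $L$ is therefore
within $O(V^{-1/2})$ of that of $\mathcal N(0,V)$. So every unit interval
has probability $O(V^{-1/2})$, while $[-C,C]$ has probability at least
$V^{-1/2}$ for large $C$. Substituting in~\eqref{eq:tilt} finishes the
proof.\hfill$\square$

\section{Proof of Lemma~\ref{lem:dec}}
(i) We have $A_{ab}=\E_{\mathsf P_a}\min\{1,e^L\}$. Here $L$ is
distributed as $L_v^b$ plus the independent term $\ell$ of one more graph
coordinate. The ratio of $\min\{1,e^L\}$ to $\min\{1,e^{L_v^b}\}$ lies
between $\min\{1,e^\ell\}$ and $\max\{1,e^\ell\}$. Either $\ell=0$, or
$h\to0$ by criticality. In both cases these two variables have mean
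$1+o(1)$. This proves the first claim.

For the second, we may assume that $v$ is sensitive to its graph, so that
$Nh^2\le C\log N$. Where $P'>4P$ we have $P'\le4(\sqrt{P'}-\sqrt P)^2$.
Hence $\E[R_{uv}\ind\{R_{uv}>N^{1/4}\}]\le4h^2$ for $u$ on the side of
$v$. With $t=t_{ab}$, independence gives
\begin{align*}
\E\big[e^{tL_v^b}\ind\{R_{uv}>N^{1/4}\}\big]
&\le Ce^{-F_{ab}}\E\big[R_{uv}^t\ind\{R_{uv}>N^{1/4}\}\big]\\
&\le Ce^{-F_{ab}}N^{-t_0/4}h^2 .
\end{align*}
The sum over $u$ is $o(A_{ab})$ by Lemma~\ref{lem:test}(iii). It remains
to note that $\min\{1,e^x\}\le e^{tx}$.

(ii) For coupled $u,v$, let $\zeta_{uv}=\ind\{R_{uv}\le N^{1/4}\}$ in a
graph and $\zeta_{uv}=1$ in the ratings, where $R_{uv}\le C$.
By~\eqref{eq:weak} and Markov's inequality,
\begin{equation}\label{eq:small}
\begin{gathered}
\E[\zeta_{uv}(R_{uv}^2-1)]\le CN_*^{1/4}\E(R_{uv}-1)=o(1),\\
\E(1-r_{uv}^2)=o(1),\qquad\PP(\zeta_{uv}=0)=o(1).
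\end{gathered}
\end{equation}
So $\zeta_{uv}R_{uv}^l$ and $\zeta_{uv}r_{uv}^l$ have mean $1+o(1)$ for
$l=1,2$.

For $v\in\{v_1,\dots,v_j\}$, let $U_v$ be the set of those $v_i$ that are
coupled to $v$. Define $w_v^\circ$ like $w_v$, but omit the observations
$Y_{uv}$ with $u\in U_v$, both from the sums and from the tameness
condition. Then
\begin{equation}\label{eq:sandwich}
w_v^\circ\prod_{u\in U_v}\zeta_{uv}r_{uv}\le w_v\le
w_v^\circ\prod_{u\in U_v}\zeta_{uv}R_{uv}.
\end{equation}
An observation between two uncoupled nodes affects at most one of their
weights. So the $w_{v_i}^\circ$ and the omitted observations are mutually
independent. Taking expectations in~\eqref{eq:sandwich} gives
$\E w_v=(1+o(1))\E w_v^\circ$. Multiplying~\eqref{eq:sandwich} over the
nodes gives $\E\prod_iw_{v_i}=(1+o(1))\prod_i\E w_{v_i}^\circ$.

(iii) By~\eqref{eq:sandwich}, the expectation is at most
$\E w_u^\circ\,\E w_v^\circ\,\E[\zeta_{uv}R_{uv}^2\ind\{R_{uv}>2\}]$. The
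last factor is $o(1)$ by~\eqref{eq:small}.\hfill$\square$

\section{Proof of Lemma~\ref{lem:init}}
We use the following consequence of~\cite[Corollary 3.12 and
Remark 3.13]{bvh}. Let a symmetric $q\times q$ matrix have independent
centered entries on and above the diagonal, with variances at most $s^2$
and absolute values at most $s_*$. Then, with probability at least
$1-1/q$, its operator norm is at most
\begin{equation}\label{eq:bvh}
C\big(s\sqrt q+s_*\sqrt{\log q}\big).
\end{equation}
By dilation, this also holds for $n\times m$ matrices with $q=n+m$. We
also use the fact that if $M$ has rank at most $j$ and $\hat M$ is a best
rank-$j$ approximation of $X$, then
\begin{equation}\label{eq:svd}
\|\hat M-M\|_F^2\le2j\|\hat M-M\|^2\le8j\|X-M\|^2 .
\end{equation}
Constants may depend on $\gamma$, and $o_P$ and $O_P$ refer to convergence
in probability.

For any labeling $y$, balanced or not, let $D_i(y)$ be the matrix
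$(\ind\{g(y_u)=g(y_v)\})$ on side $i$. For each rating $z$, let $M^z(y)$
be the $n\times m$ matrix $(Q_{y_uy_v}(z))$. We omit $y$ when $y=\xi$.
Call graph $i$ \emph{strong} if $N_ih_i^2\ge c_0\log N_i$. Call side $i$
\emph{well rated} if $N_{3-i}p\ge c_0\log N_i$. If a side is not well
rated, all its pairs satisfy (G). Its graph is then strong, and its labels
are its clusters.

\subsubsection*{Step 1 (Graphs)}
Let graph $i$ be strong. After complementing it if necessary, we have
$\alpha+\beta\le1$. Then $h^2\le2(\alpha-\beta)^2/(\alpha+\beta)$ and
$h^2\le2|\alpha-\beta|$. Put $X_{vv}=1$ and
\[
X_{uv}=\frac{\gamma^{-1}Y_{uv}\ind\{\{u,v\}\in\Pi\}-\beta}{\alpha-\beta}.
\]
Then $\E X=D_i$, and~\eqref{eq:bvh} applies to $X-D_i$ with
$s^2=s_*=2/(\gamma h^2)$. It gives $\|X-D_i\|=O_P(N/\sqrt{\log N})$.
By~\eqref{eq:svd}, a best rank-$k$ approximation $\hat D_i$ of $X$
satisfies $\|\hat D_i-D_i\|_F=o_P(N_i)$.

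\subsubsection*{Step 2 (Ratings)}
This step, and all later references to ratings, are omitted if $p=0$. Put
$X^z_{uv}=\ind\{\{u,v\}\in\Pi,\ Y_{uv}=z\}/(\gamma p)$, so that
$\E X^z=M^z$. We construct $\hat M^z$ with
$\|\hat M^z-M^z\|_F^2=o_P(nm)$.

If both sides are well rated, then $p\min\{n,m\}\ge c\log(n+m)$.
So~\eqref{eq:bvh} with $s^2=s_*=1/(\gamma p)$ gives
$\|X^z-M^z\|=o_P(\sqrt{nm})$. We take $\hat M^z$ to be a best rank-$k_1$
approximation of $X^z$.

Otherwise we take $\hat M^z=O_1X^zO_2$. Here $O_i$ is the identity if side
$i$ is well rated, and $O_i=(k_i/N_i)\hat D_i$ if not. In the latter case,
$O_i$ is within $o_P(1)$ in Frobenius norm of the rank-$k_i$ projection
$(k_i/N_i)D_i$, which leaves $M^z$ unchanged. Hence
$\|O_1M^zO_2-M^z\|_F^2=o_P(nm)$. The $O_i$ are independent of $X^z$, so
\[
\E\big[\|O_1(X^z-M^z)O_2\|_F^2\mid O_1,O_2\big]
\le\frac{\|O_1\|_F^2\|O_2\|_F^2}{\gamma p}.
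\]
If side $i$ is well rated, this is $O_P(N_i/p)=o_P(nm)$, because
$N_{3-i}p\to\infty$. If neither side is, it is $O_P(1/p)=o_P(nm)$, because
$nmp\to\infty$.

\subsubsection*{Step 3 (Rounding)}
Define the misfit
\[
\Phi(y)=\sum_{i\text{ strong}}\frac{\|\hat D_i-D_i(y)\|_F^2}{N_i^2}
+\sum_z\frac{\|\hat M^z-M^z(y)\|_F^2}{nm}.
\]
Steps 1 and 2 give $\Phi(\xi)=o_P(1)$. To each node $v$ on side $i$,
attach a vector $\hat f_v$. It consists of the row of $v$ in
$\hat D_i/\sqrt N$, if graph $i$ is strong, and its rows or columns in the
matrices $\hat M^z/\sqrt{N'}$. Let $f_v$ be the same vector for the true
matrices. It depends only on $\xi_v$. By (G) and (R), distinct labels on
one side have vectors at distance at least some constant $c_1>0$. Since
$\Phi(\xi)=o_P(1)$, all but $o_P(N)$ nodes on each side are \emph{good},
meaning that $\|\hat f_v-f_v\|<c_1/4$.

Form a candidate labeling by choosing at most one anchor node for each
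label, and giving each node $v$ the label of the anchor on its side whose
vector is nearest to $\hat f_v$. There are at most
$(n+1)^{|\K_1|}(m+1)^{|\K_2|}$ candidates. One of them uses a good anchor
with the correct label for each label that has a good node, and no other
anchors. It labels all good nodes correctly, so its misfit is $o_P(1)$.

Let $\tilde\xi$ be a candidate of least misfit. By the triangle
inequality, there is a deterministic $\eta\to0$ with the following
property. With probability $1-o(1)$, each matrix appearing in $\Phi$ has
mean squared difference at most $\eta^3$ between its entries at
$\tilde\xi$ and at $\xi$.

\subsubsection*{Step 4 (Alignment)}
Call $(a,\tilde a)$ \emph{heavy} if at least $\eta N$ nodes have
$(\xi_v,\tilde\xi_v)=(a,\tilde a)$. All but $O(\eta N)$ nodes on each side
belong to heavy pairs. A mismatch between two heavy pairs would cost at
least $c\eta^2>\eta^3$ in Step 3. So heavy pairs $(a,\tilde a)$ and
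$(d,\tilde d)$ on opposite sides satisfy
\begin{equation}\label{eq:h1}
Q_{ad}=Q_{\tilde a\tilde d},
\end{equation}
and heavy pairs on a common side with a strong graph satisfy
\begin{equation}\label{eq:h2}
g(a)=g(d)\iff g(\tilde a)=g(\tilde d).
\end{equation}

Consider a side whose labels are its clusters. Every label $a$ occurs in
some heavy pair $(a,\tilde a)$. Suppose that $(a,\tilde a)$ and
$(b,\tilde a)$ are both heavy, with $a\ne b$. If $(a,b)$ satisfies (G),
this contradicts~\eqref{eq:h2}. If it satisfies (R), some heavy pair
$(d,\tilde d)$ has $Q_{ad}\ne Q_{bd}$, which contradicts~\eqref{eq:h1}.
The heavy pairs therefore define a permutation of the labels. In Model~3
this applies to both sides, and~\eqref{eq:h1} shows that the two
permutations form a symmetry.

In Model~2, exchanging the user labels and reversing all orientations is a
symmetry. So we may assume that the user permutation is the identity.
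By~\eqref{eq:h1}, the two labels in a heavy movie pair then have the same
orientation and the same noise level. If $\ta\ne\tr$, they are equal. If
$\ta=\tr$, then $((\mathrm a,1),(\mathrm r,1))$ must satisfy (G), so the
movie graph is strong. By~\eqref{eq:h2}, the heavy pairs either all
preserve the genre or all exchange it. Exchanging the genres is a symmetry
in this case, which completes the proof.\hfill$\square$

\end{document}
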